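\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Lax pairs and B\"acklund transformations of membranes]
{All Lax pairs and B\"acklund transformations of axially symmetric membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All pseudopotentials of axially symmetric membranes, of any finite rank and any differential order, are shown to come from the conservation of energy, momentum and boost charge. Hence every matrix Lax pair is abelian up to gauge, and every B\"acklund transformation between such membranes is a Poincar\'e transformation combined with a dilation.
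\end{abstract}

\maketitle

\noindent
Whether axially symmetric membranes in $\R^{1,3}$ form an integrable system is an old question. Their equations take a simple form in light-cone variables \cite{H82} and in hydrodynamic ones \cite{BH93}, and transformations of B\"acklund--Bianchi type were conjectured in \cite{H14}. In \cite{H22} Hoppe found B\"acklund-type transformations between different parametrizations of one and the same membrane, as well as a zero-curvature condition. He also raised the possibility of infinitely many conserved quantities, and of generating most solutions from a simple one. Hoppe, Choe and Turgut \cite{HCT} then generated solutions by combining scalings with an involution, which they identified as a space reflection (see also \cite{H23,H24}). The present paper determines \emph{all} structures of this kind that involve finitely many auxiliary functions.

It costs nothing to treat time-like $SO(n+1)$-invariant extremal hypersurfaces in $\R^{1,n+2}$ for every integer $n\geq1$. All of them will be called membranes, $n=1$ being the case of \cite{H22}. A membrane is generated by a surface in the half-space $r>0$ with metric $da\,db-dr^2$, where $a=t+z$ and $b=t-z$. In null coordinates $\theta_\pm$ on the surface (cp.\ \cite[\S3]{H22}),
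\begin{equation}\label{mem}
a_\pm b_\pm=r_\pm^2,\qquad (r^na_+)_-+(r^na_-)_+=0=(r^nb_+)_-+(r^nb_-)_+ .
\end{equation}
So there are potentials $A,B,K$ with
\begin{equation}\label{pot}
A_\pm=\mp r^na_\pm,\qquad B_\pm=\mp r^nb_\pm,\qquad dK=a\,dB-b\,dA,
\end{equation}
the last because $da\wedge dB=db\wedge dA$. For $n=1$ one has $A=\varphi+v$ and $B=\varphi-v$, where $\varphi$ and $v$ are the functions defined by the B\"acklund relations (16), (95), (101) of \cite{H22}. They are the potentials of energy and momentum. $K$ is that of the boost charge (cp.\ eq.\ (63) there).

Call a quantity \emph{local} if it is a smooth function of $a,b,r$ and finitely many derivatives of the surface, written as a graph. A \emph{covering} \cite{KV}, or system of pseudopotentials \cite{WE}, is a system
\begin{equation}\label{cov}
dw=\omega,\qquad w=(w^1,\dots,w^N),
\end{equation}
on the surface which is compatible by virtue of \eqref{mem}. The coefficients of $\omega$ are arbitrary smooth functions of $w$ and of local quantities. Examples are conservation laws, matrix Lax pairs, Lax pairs with a variable spectral parameter (as in axially symmetric gravity \cite{BZ}), and towers of these. A \emph{gauge transformation} is an invertible change of $w$ depending on local quantities. All statements below hold in a neighbourhood of any given point and jet at which $\partial_b$ is not tangent to the surface, i.e.\ wherever the light-cone gauge exists. The main result is the following.

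\medskip\noindent
\textbf{(I)} \emph{Every covering is gauge equivalent to one of the form}
\begin{equation}\label{main}
dw=Z_1(w)\,dA+Z_2(w)\,dB+Z_3(w)\,dK,\qquad [Z_i,Z_j]=0 .
\end{equation}

\medskip\noindent
So the relations of \cite{H22}, together with $K$, are all there is. This has two consequences.

\medskip\noindent
\textbf{(II)} \emph{The fundamental solutions of any matrix Lax pair with local coefficients are of the form
\begin{equation}\label{lax}
\Psi=g\,\exp(AC_1+BC_2+KC_3),
\end{equation}
with $g$ local and $C_1,C_2,C_3$ constant and commuting. Modulo trivial ones, the local conservation laws have the basis $dA,dB,dK$. Every covering whose coefficients also involve $A,B,K$ is solved by functions of $A,B,K$ and local quantities; in particular, no further non-local conservation laws arise.}

\medskip\noindent
\textbf{(III)} \emph{Every B\"acklund transformation of \eqref{mem} into itself is, for each choice of its constants of integration, of the form}
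\begin{equation}\label{sim}
\bar r=cr,\qquad \{\bar a,\bar b\}=\{c_1a+a_0,\;c_2b+b_0\},\qquad c_1c_2=c^2 .
\end{equation}

\medskip\noindent
For finitely many auxiliary functions, the answer to the integrability question is therefore negative, and the transformations of \cite{HCT} are, up to translations, the only ones.

Coverings of arbitrary order have been classified for some evolution equations by Igonin \cite{I06}, who also deduced non-existence results for B\"acklund transformations (see also \cite{IM}). The plan of first reducing by gauge transformations and then studying a Lie algebra is taken from there. The other borrowed tools are credited where they are used.

\section{Characteristic Frame}
\noindent
Put $\nu=4/n$, and normalize null tangent fields $X\parallel\partial_-$, $Y\parallel\partial_+$ by
\begin{equation}\label{frame}
X(a,r,b)=\nu r\,(1,p,p^2),\qquad Y(a,r,b)=\nu r\,(1,q,q^2),\qquad p\neq q .
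\end{equation}
Write $[X,Y]=\beta Y-\alpha X$. Applying this to $a$ and to $A$ gives $\beta-\alpha=\nu(p-q)$ and $\beta+\alpha=(\nu+4)(p+q)$. Applying it to $r$ and to $b$ then gives
\[
Xq-Yp=2(q^2-p^2),\qquad q\,Xq-p\,Yp=(p+q)(q^2-p^2).
\]
Hence
\begin{equation}\label{str}
\begin{gathered}
Yp=p^2-q^2=-Xq,\qquad [X,Y]=\beta Y-\alpha X,\\
\alpha=2p+mq,\qquad \beta=mp+2q,\qquad m:=2+\frac4n .
\end{gathered}
\end{equation}
These equations are symmetric under $(X,p)\leftrightarrow(Y,q)$. Note that $m>2$ and $m^2\neq8$; for $n=1$, $m=6$.

A hyperbolic second-order equation leaves free exactly the pure derivatives along its two characteristics. So the local quantities are the functions of finitely many of the independent variables
\[
a,\ b,\ r,\qquad p_k=X^kp,\qquad q_k=Y^kq\qquad(k\geq0).
\]
Let $D$ denote $X$ acting on polynomials in the $p_k$. From $YX=XY-\beta Y+\alpha X$ one finds by induction that $Y=Y_0+qY_1+q^2Y_2$ on these polynomials (the terms in $q^3$ cancel). The derivations $Y_i$ are determined by
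\begin{equation}\label{rec}
\begin{aligned}
Y_0p&=p^2,& Y_0D&=DY_0-mpY_0-p^2Y_1+2pD,\\
Y_1p&=0,& Y_1D&=DY_1-2Y_0-mpY_1-2p^2Y_2+mD,\\
Y_2p&=-1,& Y_2D&=DY_2-Y_1-mpY_2 .
\end{aligned}
\end{equation}
In particular $Yp_k$ involves only $q,p_0,\dots,p_k$, and
\begin{equation}\label{lam}
\lambda_k:=\frac{\partial(Yp_k)}{\partial p_k}=2p+k\alpha .
\end{equation}
Likewise, $Xq_k$ involves only $p,q_0,\dots,q_k$.

A covering now reads $Xw=U$, $Yw=V$. As \eqref{frame} is of this form too, \emph{$a,b,r$ will be counted among the $N$ components of $w$} until the end of Section 5. Then $U$ and $V$ are vector fields on an open set $M\subset\R^N$, depending on finitely many parameters $p_k,q_k$, and $X,Y$ act on these parameters only. Compatibility means that $\tilde X=X+U$ and $\tilde Y=Y+V$ again satisfy \eqref{str}, i.e.
\begin{equation}\label{zc}
XV-YU+[U,V]=\beta V-\alpha U .
\end{equation}

\section{Absence of Relative Invariants}
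\noindent
The following fact will be used repeatedly. \emph{Let $f$ be a function and $Z$ a vector field on $M$, both depending on finitely many $p_k,q_k$. For constants $c\neq0$ and $c'$,}
\begin{equation}\label{rel}
\begin{aligned}
\tilde Yf&=(cp+c'q)f&&\Longrightarrow\quad f=0,\\
YZ+[V,Z]&=(cp+c'q)Z&&\Longrightarrow\quad Z=0 .
\end{aligned}
\end{equation}
The second line follows from the first: the canonical lifts of $U,V$ to $T^*M$ again satisfy \eqref{zc}, and $Z$ is a function on $T^*M$.

Suppose then that $f\neq0$ near some point. There the function $\ell=c^{-1}(\log|f|-c'\nu^{-1}\log r)$ satisfies $\tilde Y\ell=p$. Put $s_j=\tilde X^{j+1}\ell$. By \eqref{str},
\[
\tilde Ys_0=p_1-\beta p+\alpha s_0 .
\]
So $\tilde Ys_j=(Y_0+qY_1+q^2Y_2)s_j$, where the $Y_i$ are extended to polynomials in the $p_j,s_j$ by the recursions \eqref{rec}, $Ds_j=s_{j+1}$, and
\begin{equation}\label{s0}
Y_0s_0=p_1-mp^2+2ps_0,\qquad Y_1s_0=ms_0-2p,\qquad Y_2s_0=0 .
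\end{equation}
For every $k$ this makes the $Y_i$ polynomial vector fields on the space $\R^{2k+1}$ with coordinates $p_0,\dots,p_k,s_0,\dots,s_{k-1}$. They generate a characteristic Lie algebra in the sense of \cite{LSS}. The claim is that \emph{this Lie algebra spans the tangent space at every point of $\R^{2k+1}$}.

Let $\fm$ be the ideal of polynomials in the $p_j$ that vanish at $0$. Let $I$ be the ideal generated by $\fm^3$ and the products $p_ip_j$ with $i,j\geq1$; it is stable under $D$. From \eqref{rec},
\[
Y_0p_1=4pp_1-mp^3,\qquad Y_1p_1=mp_1,\qquad Y_2p_1=mp,
\]
and by induction, for $j\geq1$,
\begin{equation}\label{low}
\begin{aligned}
Y_0p_j&\equiv 2(j+1)\,pp_j&&\bmod I,\\
Y_1p_j&\equiv mj\,p_j-\gamma_j\,pp_{j-1}&&\bmod I,\\
Y_2p_j&\equiv m\big(1-\tbinom j2\big)p_{j-1}&&\bmod \fm^2 .
\end{aligned}
\end{equation}
Here $\gamma_1=0$ and $\gamma_{j+1}=\gamma_j+m^2j+4(j+1)$, so that $\gamma_j=m^2\binom j2+2(j-1)(j+2)$. As $Y_1\fm^2\subset\fm^2$ and $Y_2I\subset\fm^2$, one obtains
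\begin{equation}\label{shift}
[Y_1,Y_2]\,p_j\equiv-\big(m^2+2(j-1)(j+2)\big)\,p_{j-1}\quad\bmod\fm^2\qquad(j\geq1),
\end{equation}
while $[Y_1,Y_2]p_0=0$. None of the coefficients in \eqref{shift} vanishes. At the origin $Y_2=-\partial_{p_0}$ modulo the $\partial_{s_i}$, so its repeated commutators with $[Y_1,Y_2]$ give every $\partial_{p_j}$ modulo the $\partial_{s_i}$. Next, $Y_0$ vanishes at the origin, with linear part $\sum_jp_{j+1}\partial_{s_j}$. One more commutator with $Y_0$ therefore gives every $\partial_{s_j}$.

This proves the claim at the origin, hence near it. If $p_j$ and $s_j$ are given weight $j+1$, then $Y_i$ is homogeneous of weight $1-i$. By scaling, the claim holds everywhere.

Now return to the covering. Choose $L\geq1$ such that $\ell$ and $U$ involve only $p_j,q_j$ with $j<L$. Then $s_j$ is a function of
\begin{equation}\label{dep}
w,\qquad p_0,\dots,p_{L+j},\qquad q_0,\dots,q_{L-1}.
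\end{equation}
Define derivations $\partial^{(L)}=\partial_{q_L}$ and $\partial^{(i-1)}=[\partial^{(i)},\tilde Y]$ for $i=L,\dots,1$. By descending induction, $\partial^{(i)}$ annihilates all the functions $p_j,s_j$, and $\partial^{(i)}q_j=\delta_{ij}$. With $\partial=\partial^{(0)}$, the derivations
\[
\tilde Y_2=\tfrac12[\partial,[\partial,\tilde Y]],\qquad
\tilde Y_1=[\partial,\tilde Y]-2q\tilde Y_2,\qquad
\tilde Y_0=\tilde Y-q\tilde Y_1-q^2\tilde Y_2
\]
therefore act on the functions $p_j,s_j$ exactly as $Y_2,Y_1,Y_0$ do. The same then holds for their commutators. By the claim, the $2k+1$ functions $p_0,\dots,p_k,s_0,\dots,s_{k-1}$ have independent differentials. But by \eqref{dep} they depend on only $N+2L+k$ variables. For $k\geq N+2L$ this is impossible, which proves \eqref{rel}.

\section{Reduction to First Order}
\noindent
Suppose that $U$ and $V$ involve no $p_j$ with $j>k$. The coefficient of $p_{k+1}$ in \eqref{zc} shows that $V$ does not involve $p_k$. If $k\geq1$, differentiate \eqref{zc} twice with respect to $p_k$. For $Z=\partial_{p_k}^2U$ this gives
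\[
YZ+[V,Z]=(\alpha-2\lambda_k)Z=-\big((4k+2)p+(2k-1)mq\big)Z .
\]
By \eqref{rel}, $Z=0$. So $U=U'+p_kU''$, with $U',U''$ free of $p_k$.

Replace $w$ by those first integrals $\bar w$ of $\partial_{p_{k-1}}+U''$ which agree with $w$ at the initial value of $p_{k-1}$. As $U''$ annihilates $a,b,r$, these three are unchanged, so this is a gauge transformation. Neither $\tilde X\bar w$ nor $\tilde Y\bar w$ involves $p_k$. After finitely many steps $k=0$: of the $p_j$, $U$ involves only $p$, and $V$ none.

Now apply the same procedure with $(X,p,U)\leftrightarrow(Y,q,V)$. Its gauge transformations are built from $V$, hence are free of all $p_j$. Since $Xq_j$ involves no $p_i$ with $i\geq1$, the form already reached is preserved. One arrives at $U=U(w,p)$ and $V=V(w,q)$, and \eqref{zc} becomes
\begin{equation}\label{zc1}
[U,V]=(p^2-q^2)(U_p+V_q)+\beta V-\alpha U .
\end{equation}
Three derivatives with respect to $p$ give $YZ+[V,Z]=(-4p+mq)Z$ for $Z=U_{ppp}$. Hence $U_{ppp}=0$, and symmetrically $V_{qqq}=0$:
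\begin{equation}\label{quad}
U=U_0+pU_1+p^2U_2,\qquad V=V_0+qV_1+q^2V_2 ,
\end{equation}
with six vector fields $U_i,V_i$ on $M$. With $H:=V_1-U_1$, comparing coefficients in \eqref{zc1} gives
\begin{equation}\label{we}
\begin{gathered}
{}[U_0,V_0]=[U_2,V_2]=0,\qquad [U_0,V_2]=[U_2,V_0]=H,\qquad [U_1,V_1]=mH,\\
[U_1,V_i]=mV_i-2U_i,\qquad [V_1,U_i]=mU_i-2V_i\qquad(i=0,2).
\end{gathered}
\end{equation}
These relations are symmetric under $U\leftrightarrow V$, and under $0\leftrightarrow2$.

\section{Finiteness of the Prolongation Algebra}
\noindent
Let $\fu$, $\fv$ and $\fw$ be the real Lie algebras generated by the $U_i$, by the $V_i$, and by both. The relations \eqref{we} do not prescribe any $[U_i,U_j]$ or $[V_i,V_j]$. Nevertheless \emph{$\fw$ is finite-dimensional}.

The reason is the well-known identity (cp.\ \cite{KKM,Dz}) that vector fields on $M\subset\R^N$ satisfy for $d>N^2+2N$,
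\begin{equation}\label{st}
\sum_{\sigma\in S_d}\sgn\sigma\;[x_{\sigma(1)},[x_{\sigma(2)},\dots[x_{\sigma(d)},y]\dots]]=0 .
\end{equation}
Indeed, each monomial on the left contains $d$ derivatives in total. By antisymmetry, $x_1,\dots,x_d$ must enter it with distinct pairs (component, multi-index). Only $N$ such pairs have order $0$, and $N^2$ have order $1$. So at least $2d-2N-N^2>d$ derivatives would be needed.

Let $\mathcal U$ and $\mathcal V$ be the linear spans of the $U_i$ and of the $V_i$. By \eqref{we}, $\fv$ acts on $(\mathcal U+\fv)/\fv$. Let $u_i$ be the class of $U_i$, and let $E,F$ be the actions of $V_0,V_2$. Then
\begin{equation}\label{sl2}
\begin{aligned}
E&:(u_0,u_1,u_2)\mapsto(0,\,2u_0,\,u_1),\\
F&:(u_0,u_1,u_2)\mapsto(u_1,\,2u_2,\,0),\\
h:=[E,F]&:(u_0,u_1,u_2)\mapsto(2u_0,\,0,\,-2u_2).
\end{aligned}
\end{equation}
These are the formulas of an irreducible representation of $\mathfrak{sl}_2$. So either the $u_i$ are independent, or $\mathcal U\subset\fv$.

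Suppose that they are independent. A contradiction to \eqref{st} will be found in a graded version of $\fw$, in the spirit of the growth arguments of \cite{Kac}. Following Weisfeiler \cite{W}, put $\ff_0=\fv$, $\ff_1=\fv+\mathcal U$, and
\[
\ff_{j+1}=\ff_j+[\ff_1,\ff_j]\quad(j\geq1),\qquad
\ff_{j-1}=\{x\in\ff_j:[x,\ff_1]\subset\ff_j\}\quad(j\leq0).
\]
By construction $[\ff_1,\ff_j]\subset\ff_{j+1}$ for all $j$. The Jacobi identity then gives $[\ff_i,\ff_j]\subset\ff_{i+j}$, by induction on $i$ if $i\geq1$, and on $|i+j|$ if $i,j\leq0$. The graded Lie algebra $\fg=\bigoplus\fg_j$, with $\fg_j=\ff_j/\ff_{j-1}$, inherits the multilinear identity \eqref{st}. The $u_i$ are a basis of $\fg_1$, on which $\fg_0$ acts faithfully. So $E,F,h$ span a copy of $\mathfrak{sl}_2$ in $\fg_0$.

For $P=[V_1,V_0]$ and $\kappa=m^2-4$, \eqref{we} and the Jacobi identity give
\begin{equation}\label{P}
[P,U_0]=0,\qquad [P,U_1]=\kappa V_0-2mP,\qquad [P,U_2]=2[V_0,V_2].
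\end{equation}
So $P\in\ff_{-1}$, and by symmetry $Q=[V_1,V_2]\in\ff_{-1}$. Represent $x\in\fg_{-1}$ by the triple $([x,u_0],[x,u_1],[x,u_2])$. From \eqref{sl2} and \eqref{P},
\begin{align*}
P&=(0,\ \kappa E,\ 2h),& Q&=(-2h,\ \kappa F,\ 0),\\
[F,P]&=(-\kappa E,\ -m^2h,\ 4F),& [E,Q]&=(4E,\ m^2h,\ -\kappa F),
\end{align*}
and $[F,[F,P]]=\big((2m^2-4)h,\ -(2m^2+8)F,\ 0\big)$. Therefore $\fg_{-1}$ contains
\begin{equation}\label{e12}
\begin{aligned}
e_1&=\frac{\kappa\,[F,[F,P]]+(2m^2+8)\,Q}{2m^2(m^2-8)}=(h,0,0),\\
e_2&=\frac{4\,[F,P]+\kappa\,[E,Q]}{m^2(m^2-8)}=(0,h,-F).
\end{aligned}
\end{equation}
For $j\geq0$ put
\[
y_j=(\ad u_1)^ju_0,\qquad f_j=\frac{(-1)^j}{2^j\,j!}\,(\ad e_2)^je_1 .
\]
Since $[h,u_1]=0$, one has $[h,y_j]=2y_j$, $[e_1,y_j]=\delta_{j0}h$ and $[e_2,y_j]=2j\,y_{j-1}$. Expand $\ad f_j$ in the products $(\ad e_2)^{j-i}(\ad e_1)(\ad e_2)^i$. On $y_k$ with $k\geq j$, only $i=j=k$ contributes, so that
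\begin{equation}\label{dual}
[f_j,y_k]=\delta_{jk}\,h\qquad(k\geq j).
\end{equation}
Let $W_j$ be the alternating sum \eqref{st} formed with the $l=d-j$ elements $y_j,\dots,y_{d-1}$ and with $y=y_d$. In $[f_j,W_j]$ the factor $y_j$ is replaced by $h$, which gives twice the number of factors to its right. Summing over the positions of $y_j$,
\[
[f_j,W_j]=2\big(l-(l-1)+\dots\pm1\big)\,W_{j+1}=2\lceil l/2\rceil\,W_{j+1}\qquad(j<d).
\]
As $W_d=y_d\neq0$ by \eqref{dual}, it follows that $W_0\neq0$ for every $d$. This contradicts \eqref{st}.

Hence $\mathcal U\subset\fv$, and by symmetry $\mathcal V\subset\fu$. So $\fw=\fu=\fv$. Let $\fu_d$ be the span of the commutators of at most $d$ of the $U_i$. From $[\mathcal V,\mathcal U]\subset\mathcal U+\mathcal V$ one gets, by induction on $d$,
\[
[\mathcal V,\fu_d]\subset\fu_d+\mathcal V .
\]
Choose $d$ with $\mathcal V\subset\fu_d$. Then $\fu_d$ contains the $V_i$ and is stable under the $\ad V_i$, so it contains $\fv=\fw$. Thus $\dim\fw<\infty$.

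\section{A Heisenberg Algebra}
\noindent
One may now decompose the complexification of $\fw$ into generalized eigenspaces of $\ad U_1$. Let $\fw^c$ be the sum of those whose eigenvalue has real part $\geq c$, so that $[\fw^c,\fw^{c'}]\subset\fw^{c+c'}$. For $i=0,2$ write $U_i=S_i+T_i$ and $V_i=S_i-T_i$. Then \eqref{we} gives
\begin{gather}
\big(\ad U_1-(m-2)\big)S_i=-\tfrac12[H,U_i]=\big(\ad U_1-(m+2)\big)T_i,\label{ST}\\
[U_1,H]=mH,\qquad H=-[S_0,T_2]-[S_2,T_0].\label{H}
\end{gather}
Unless $S_i=T_i=0$, let $c$ be the largest number with $S_i,T_i\in\fw^c$. The middle term of \eqref{ST} lies in $\fw^{c+m}$. So the components of $S_i$ and $T_i$ with real part $c$ are eigenvectors for $m-2$ and $m+2$ respectively, and $c\geq m-2$.

The middle term of \eqref{ST} therefore lies in $\fw^{2m-2}\subset\fw^m$, which forces $T_i\in\fw^m$. The second part of \eqref{H} now gives $H\in\fw^{2m-2}$. But $H$ has eigenvalue $m<2m-2$. Hence
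\[
H=0 .
\]
So $U_1=V_1$, and $S_i,T_i$ are eigenvectors of $\ad U_1$ with eigenvalues $m-2=\nu$ and $m+2=\nu(n+1)$. For $i,j\in\{0,2\}$, the three terms in
\[
0=[U_i,V_j]=[S_i,S_j]-\big([S_i,T_j]+[S_j,T_i]\big)-[T_i,T_j]
\]
have different eigenvalues, so each vanishes. Thus all brackets among $S_0,S_2,T_0,T_2$ vanish, except possibly $[S_0,T_2]=-[S_2,T_0]$. This element commutes with all four, because $S_0,T_2$ commute with $S_2,T_0$.

Recall that $a,b,r$ are among the coordinates on $M$, and put
\[
\xi_r=\frac{U_1}{\nu r},\quad \xi_a=\frac{S_0}{\nu r},\quad \xi_b=\frac{S_2}{\nu r},\quad
\delta_A=\frac{T_0}{\nu r^{n+1}},\quad \delta_B=\frac{T_2}{\nu r^{n+1}} .
\]
By \eqref{frame}, the fields $\xi_r,\xi_a,\xi_b$ are dual to $dr,da,db$, while $\delta_A,\delta_B$ annihilate $r,a,b$. The powers of $r$ cancel the eigenvalues of $\ad U_1$. So the only remaining bracket among these five fields is the central element
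\[
Z_3:=[\xi_a,\delta_B]=-[\xi_b,\delta_A].
\]
With $Z_1=\delta_A+bZ_3$ and $Z_2=\delta_B-aZ_3$, the six fields $\xi_r,\xi_a,\xi_b,Z_1,Z_2,Z_3$ commute, and the $Z_i$ annihilate $r,a,b$.

Complete $r,a,b$ to a coordinate system by common first integrals of $\xi_r,\xi_a,\xi_b$, and call these $w$ again. The $Z_i$ are then vector fields in $w$ alone. By \eqref{pot} and \eqref{frame}, the covering \eqref{quad} reads
\[
dw=(Z_1-bZ_3)\,dA+(Z_2+aZ_3)\,dB .
\]
This is \eqref{main}, and (I) is proved.

\section{Lax Pairs and Conservation Laws}
\noindent
Let $\hat{\mathcal E}$ be the space with coordinates $a,b,r,A,B,K,p_k,q_k$, i.e.\ the covering \eqref{pot}. From now on $X,Y$ denote the full derivatives along the surface. On functions of the first six coordinates,
\begin{equation}\label{XY}
\begin{aligned}
X&=\nu r\big(\partial_a+r^n\delta_A+p\,\partial_r+p^2(\partial_b+r^n\delta_B)\big),\\
Y&=\nu r\big(\partial_a-r^n\delta_A+q\,\partial_r+q^2(\partial_b-r^n\delta_B)\big),
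\end{aligned}
\end{equation}
where $\delta_A=\partial_A-b\,\partial_K$ and $\delta_B=\partial_B+a\,\partial_K$.

If $p_k$ is the highest $p_j$ occurring in a function $f$, then $p_{k+1}$ occurs in $Xf$; similarly for $q_k$ and $Yf$. So a function on $\hat{\mathcal E}$ with $Xf=Yf=0$ depends on the first six coordinates only. By \eqref{XY} and $[\partial_a,\delta_B]=\partial_K$, it is constant.

Normalize $A,B,K$ to vanish at the point considered. In terms of the flows of the $Z_i$, \eqref{main} has the general solution
\begin{equation}\label{sol}
w=\exp(AZ_1+BZ_2+KZ_3)\,w_0 .
\end{equation}
So every covering is solved by functions on $\hat{\mathcal E}$, with arbitrary initial values. This remains true if its coefficients involve $A,B,K$. To see this, replace these by new unknowns $A',B',K'$ subject to \eqref{pot}, and solve the enlarged covering. The differences $A'-A$, $B'-B$, $K'-K$ are constant, and vanish if they do so initially.

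Now let $\Psi$ be an invertible matrix function on $\hat{\mathcal E}$ solving a Lax pair $d\Psi=\Omega\Psi$ with local coefficients. The derivations $\partial_A,\partial_B,\partial_K$ commute with $X,Y$ and annihilate local quantities. Hence
\[
C_1=\Psi^{-1}\partial_A\Psi,\qquad C_2=\Psi^{-1}\partial_B\Psi,\qquad C_3=\Psi^{-1}\partial_K\Psi
\]
are constant. They commute because mixed derivatives do, and \eqref{lax} follows. If there is a spectral parameter, this holds for each of its values.

In the same way, the potential $\chi$ of a local conservation law has constant derivatives with respect to $A,B,K$. So $\chi=c_1A+c_2B+c_3K+g$ with $g$ local. As $\chi$ is unique up to a constant, the law is trivial only if $c_1=c_2=c_3=0$. This proves (II). For instance, the zero Gauss curvature condition (107) of \cite{H22} is a conservation law whose potential is the angle of $(\dot r,\dot z)$, a local quantity.

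\section{B\"acklund Transformations}
\noindent
A B\"acklund transformation of \eqref{mem} into itself is a space that covers the equation in two ways \cite{KV,I06}. Explicitly, it is a covering \eqref{cov} with functions $\bar x=(\bar a,\bar r,\bar b)$ of $w$ and of local quantities, subject to two conditions. On every solution, $\bar x$ must again describe a membrane. And $\bar x,\bar p_k,\bar q_k$, together with finitely many further functions $\bar w$, must again be coordinates. No relation between the parametrizations of the two membranes is assumed.

\emph{Such a transformation preserves the characteristics.} Suppose $\bar X=fX+gY$ with $fg\neq0$ near some point. For $k$ large and $j\geq1$,
\[
\bar X^jp_k=f^jp_{k+j}+\dots,\qquad \bar X^jq_k=g^jq_{k+j}+\dots,
\]
up to terms of lower order. So finitely many functions and their iterated $\bar X$-derivatives provide a complete coordinate system. But in the barred coordinates, all these functions together involve only finitely many $\bar q_j$, a contradiction. The same applies to $\bar Y$. Thus $X\bar x$ and $Y\bar x$ are independent null vectors for the flat metric $\langle\,,\rangle=d\bar a\,d\bar b-d\bar r^2$.

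Fix the constants of integration $w_0$ in \eqref{sol}, so that $\bar x$ becomes a function on $\hat{\mathcal E}$. Then \emph{$\bar x$ involves none of the $p_k,q_k$}. For suppose that it involves no $p_j$ with $j>k$, where $k\geq0$. Differentiating $\langle X\bar x,X\bar x\rangle=0$ once and twice with respect to $p_{k+1}$ shows that $\partial_{p_k}\bar x$ is orthogonal to $X\bar x$ and null. Hence $\partial_{p_k}\bar x=f\,X\bar x$ for some function $f$. Now
\[
\partial_{p_k}Y\bar x=(Y+\lambda_k)\,\partial_{p_k}\bar x,\qquad
\langle YX\bar x,Y\bar x\rangle=\alpha\,\langle X\bar x,Y\bar x\rangle ,
\]
the latter by \eqref{str}. As $\langle X\bar x,Y\bar x\rangle\neq0$, differentiating $\langle Y\bar x,Y\bar x\rangle=0$ with respect to $p_k$ gives
\[
Yf=-(\lambda_k+\alpha)f=-\big((2k+4)p+(k+1)mq\big)f .
\]
By \eqref{rel}, $f=0$. Descending in $k$ removes all $p_k$, and by symmetry all $q_k$.

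Since $\bar x$ is a membrane, it has potentials $\bar A,\bar B$. With a suitable choice of sign,
\begin{equation}\label{barA}
X\bar A=\bar r^nX\bar a,\qquad Y\bar A=-\bar r^nY\bar a,
\end{equation}
and likewise for $\bar B,\bar b$. By (II), $\bar A$ and $\bar B$ are functions on $\hat{\mathcal E}$. The right-hand sides of \eqref{barA} contain no $p_j,q_j$ with $j\geq1$, so $\bar A,\bar B$ too depend on the first six coordinates only.

Insert \eqref{XY} into \eqref{barA}. The coefficients of $p$ and of $q$ give $\partial_r\bar A=\bar r^n\partial_r\bar a=-\partial_r\bar A$. So $\bar a,\bar A$, and likewise $\bar b,\bar B$, are independent of $r$. The remaining coefficients give
\begin{equation}\label{CR}
\partial\bar A=(r\bar r)^n\,\delta\bar a,\qquad \delta\bar A=(\bar r/r)^n\,\partial\bar a
\end{equation}
for $(\partial,\delta)=(\partial_a,\delta_A)$ and $(\partial_b,\delta_B)$, and the same for $\bar B,\bar b$. As $X\bar x$ is null and non-zero, one of the derivatives $\partial\bar a,\delta\bar a,\partial\bar b,\delta\bar b$ is non-zero. Hence $\bar r=cr$ or $\bar r=c/r$, with $c>0$ independent of $r$.

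In $X\bar a\,X\bar b=(X\bar r)^2$ the left side is even in $p$, and $\partial_r\bar r\neq0$. So $(\partial+r^n\delta)\bar r=0$ for both pairs $(\partial,\delta)$. Using $Y$ instead, $(\partial-r^n\delta)\bar r=0$. Thus $c$ is constant. The coefficient of $p^2$ shows that $(\partial_r\bar r)^2$ is a polynomial in $r$, which leaves only $\bar r=cr$.

The first equation in \eqref{CR} now forces $\delta\bar a=\delta\bar b=0$, and the null condition becomes
\[
(\partial_a\bar a+p^2\partial_b\bar a)(\partial_a\bar b+p^2\partial_b\bar b)=c^2p^2 .
\]
After possibly exchanging $\bar a$ and $\bar b$, this means $\partial_b\bar a=\partial_a\bar b=0$ and $\partial_a\bar a\;\partial_b\bar b=c^2$. Because $[\delta_A,\partial_b]=[\partial_a,\delta_B]=\partial_K$, the function $\bar a$ depends on $a$ only, and $\bar b$ on $b$ only. The product of their derivatives is a non-zero constant, so both are affine. This is \eqref{sim}, and (III) is proved.

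\medskip\noindent
As a check, note that the proof breaks down where it must. The value $m=0$, i.e.\ $n=-2$, describes strings in three-dimensional anti-de Sitter space, which are integrable by Pohlmeyer's reduction \cite{P}. There the first coefficient in \eqref{shift} and the denominators in \eqref{e12} vanish. For membranes, the results leave open only auxiliary problems outside the class \eqref{cov}, such as those with infinitely many components, and the integrability of special families of solutions.

\begin{thebibliography}{99}
\bibitem{H82} J.~Hoppe, \emph{Quantum theory of a massless relativistic surface}, Ph.D. thesis, MIT, 1982.
\bibitem{BH93} M.~Bordemann, J.~Hoppe, \emph{The dynamics of relativistic membranes I}, Phys. Lett. B 317 (1993) 315.
\bibitem{H14} J.~Hoppe, \emph{$U(1)$ invariant minimal hypersurfaces in $\R^{1,3}$}, Phys. Lett. B 736 (2014) 465.
\bibitem{H22} J.~Hoppe, \emph{Integrability in the dynamics of axially symmetric membranes}, arXiv:2202.06955.
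\bibitem{HCT} J.~Hoppe, J.~Choe, O.~T.~Turgut, \emph{Generating axially symmetric minimal hyper-surfaces in $\R^{1,3}$}, arXiv:2211.03887.
\bibitem{H23} J.~Hoppe, \emph{Gauge compensating transformations for boosted axially symmetric membranes and light cone reductions}, arXiv:2303.03920.
\bibitem{H24} J.~Hoppe, \emph{Generating self-similar membrane solutions}, arXiv:2404.18856.
\bibitem{KV} I.~S.~Krasil'shchik, A.~M.~Vinogradov, \emph{Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations}, Acta Appl. Math. 15 (1989) 161.
\bibitem{WE} H.~D.~Wahlquist, F.~B.~Estabrook, \emph{Prolongation structures of nonlinear evolution equations}, J. Math. Phys. 16 (1975) 1.
\bibitem{BZ} V.~A.~Belinskii, V.~E.~Zakharov, \emph{Stationary gravitational solitons with axial symmetry}, Sov. Phys. JETP 50 (1979) 1.
\bibitem{I06} S.~Igonin, \emph{Coverings and fundamental algebras for partial differential equations}, J. Geom. Phys. 56 (2006) 939, arXiv:nlin/0301042.
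\bibitem{IM} S.~Igonin, G.~Manno, \emph{Lie algebras responsible for zero-curvature representations of scalar evolution equations}, arXiv:1303.3575.
\bibitem{LSS} A.~N.~Leznov, V.~G.~Smirnov, A.~B.~Shabat, \emph{The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems}, Theor. Math. Phys. 51 (1982) 322.
\bibitem{KKM} A.~A.~Kirillov, M.~L.~Kontsevich, A.~I.~Molev, \emph{Algebras of intermediate growth}, Selecta Math. Soviet. 9 (1990) 137.
\bibitem{Dz} A.~S.~Dzhumadil'daev, \emph{$N$-commutators}, Comment. Math. Helv. 79 (2004) 516.
\bibitem{Kac} V.~G.~Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR Izv. 2 (1968) 1271.
\bibitem{W} B.~Yu.~Weisfeiler, \emph{Infinite-dimensional filtered Lie algebras and their connection with graded Lie algebras}, Funct. Anal. Appl. 2 (1968) 88.
\bibitem{P} K.~Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Commun. Math. Phys. 46 (1976) 207.
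\end{thebibliography}

\end{document}
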